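\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Var}{Var}
\newcommand{\Pb}{\mathbb{P}}
\renewcommand{\Pr}{{\mathrm{P}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mn}{\hat{\mathrm{M}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{o_{\Pr_n}}

\begin{document}

\title[Post-Regularization Inference via a Bounded Criterion]{Valid Post-Regularization Inference via a Bounded Criterion: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\textbf{Abstract.} We give a short proof of the general theorem of Chernozhukov, Hansen, and Spindler (2015) on estimation from orthogonal equations with a regularized nuisance estimator. The theorem says that an approximate minimizer of the norm of the equations is asymptotically linear and yields uniformly valid normal inference. The equations may be non-smooth and over-identified, and the parameter space may be unbounded. The standard argument for such results proves consistency, then a root-$n$ rate, and then linearizes the equations at two random points. We instead apply the map $x\mapsto 1/(1+\|x\|)$ to the root-$n$ scaled equations. The resulting criterion is close to its linearized counterpart uniformly over the whole parameter space, and asymptotic linearity follows from one comparison of maxima. No preliminary statement about the estimator is needed.
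\end{footnotesize}

\section{Introduction}

Many econometric models combine a few parameters of interest, $\alpha$, with a nuisance parameter $\eta$ that has too many components to be estimated without selection or shrinkage. The resulting bias in $\hat\eta$ can spoil inference on $\alpha$. \citet{CHS}, henceforth CHS, showed that it does not when the equations $\M(\alpha,\eta)=0$ that identify $\alpha$ have zero derivative in $\eta$ at the truth and $\hat\eta$ is accurate enough. Their central result is their Proposition 2, of which their later propositions are variants and applications. The purpose of this note is to give a simpler proof of that result, with all of its conclusions.

The proof in CHS follows \citet{PP}. The empirical equations are nearly linear only close to the true value, so that proof first confines the estimator to a shrinking ball, then confines it to a ball with radius of order $n^{-1/2}$, and only then linearizes.

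Our proof changes the scale on which the criterion is measured. Minimizing $\|x\|$ is the same as maximizing
$$
\phi(x):=\frac{1}{1+\|x\|},
$$
and $\phi$ has two useful properties. First,
\begin{equation}\label{eq:phi}
|\phi(x)-\phi(y)|=\frac{\big|\|x\|-\|y\|\big|}{(1+\|x\|)(1+\|y\|)}\leq\frac{\|x-y\|}{1+\|x\|+\|y\|}.
\end{equation}
The right side is the kind of relative error that the hypotheses control near the true value. Second, $\phi$ vanishes at infinity, so two large vectors have nearly the same value of $\phi$ however much they differ. This covers the region away from the true value. On the scale of $\phi$, therefore, the linear approximation is accurate everywhere, and we can use it without knowing where the estimator lies.

Section 2 states the result. Section 3 states the approximation on which the proof rests, and Section 4 compares the argument with earlier ones. The proofs are in Appendix A. Appendix B proves a classical fact about convex sets, so that only textbook results are taken as given.

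\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $x'$ for a transpose, and $a\wedge b$ for a minimum. Under a sequence of laws $\{\Pr_n\}$, the symbols $\to_{\Pr_n}$ and $\leadsto$ stand for convergence in probability and in distribution, and ``wp $\to1$'' means with probability tending to one. Outer probability is used for events that are not measurable. Terms written $o(\cdot)$ or $\op(\cdot)$ never depend on $\alpha$.

\section{Valid Inference from Orthogonal Estimating Equations}

\subsection{The Setting}
The data have law $\Pr_n$. Every object below may depend on $n$ and $\Pr_n$, except for the dimensions $d$ and $k$. Let $\mA\subset\R^d$ and $\mathcal H\subset\R^p$, with no restriction on $p$. Let $\M:\mA\times\mathcal H\to\R^k$ be the population equations and $\Mn$ their empirical version. The true values satisfy $\M(\alpha_0,\eta_0)=0$. We assume that the following exist:
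$$
\Gamma_1:=\partial_{\alpha'}\M(\alpha_0,\eta_0),\qquad D(\alpha):=\partial_{\eta'}\M(\alpha,\eta_0),\qquad \Omega:=\Var\big(\sqrt n\,\Mn(\alpha_0,\eta_0)\big).
$$

The hypotheses are conditions (7)--(15) of CHS. Given an estimator $\hat\eta\in\mathcal H$, the estimator $\hat\alpha\in\mA$ satisfies
\begin{equation}\label{eq:min}
\|\Mn(\hat\alpha,\hat\eta)\|\leq\inf_{\alpha\in\mA}\|\Mn(\alpha,\hat\eta)\|+o(n^{-1/2}).
\end{equation}
The true value is interior and identified: for some $\ell_n\to\infty$ and some constant $c>0$,
\begin{gather}
\{\alpha\in\R^d:\|\alpha-\alpha_0\|\leq\ell_n/\sqrt n\}\subset\mA,\label{eq:interior}\\
2\|\M(\alpha,\eta_0)\|\geq\|\Gamma_1(\alpha-\alpha_0)\|\wedge c\ \text{ for all }\alpha\in\mA,\qquad \mathrm{mineig}(\Gamma_1'\Gamma_1)\geq c.\label{eq:id}
\end{gather}
At the true values, the empirical equations obey a central limit theorem with stable matrices:
\begin{equation}\label{eq:clt}
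\Omega^{-1/2}\sqrt n\,\Mn(\alpha_0,\eta_0)\leadsto\mN(0,I_k),\qquad \|\Gamma_1'\Gamma_1\|+\|\Omega\|+\|\Omega^{-1}\|=O(1).
\end{equation}
For some $r_n\to0$ with $\sqrt n\,r_n\to\infty$, and $\mB_n:=\{\alpha\in\mA:\|\alpha-\alpha_0\|\leq r_n\}$, there is a global and a local equicontinuity condition:
\begin{gather}
\sup_{\alpha\in\mA}\frac{\|\Mn(\alpha,\hat\eta)-\M(\alpha,\hat\eta)\|+\|\M(\alpha,\hat\eta)-\M(\alpha,\eta_0)\|}{r_n+\|\Mn(\alpha,\hat\eta)\|+\|\M(\alpha,\eta_0)\|}\to_{\Pr_n}0,\label{eq:global}\\
\sup_{\alpha\in\mB_n}\frac{\|\Mn(\alpha,\hat\eta)-\M(\alpha,\hat\eta)-\Mn(\alpha_0,\eta_0)\|}{n^{-1/2}+\|\Mn(\alpha,\hat\eta)\|+\|\M(\alpha,\eta_0)\|}\to_{\Pr_n}0.\label{eq:local}
\end{gather}
The smoothness of $\M$ and the accuracy of $\hat\eta$ enter through three bounds, for all $\alpha\in\mB_n$:
\begin{align}
\|\M(\alpha,\eta_0)-\Gamma_1(\alpha-\alpha_0)\|&\leq o(1)\|\alpha-\alpha_0\|,\label{eq:d1}\\
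\|\M(\alpha,\hat\eta)-\M(\alpha,\eta_0)-D(\alpha)[\hat\eta-\eta_0]\|&\leq\op(n^{-1/2}),\label{eq:d2}\\
\|\{D(\alpha)-D(\alpha_0)\}[\hat\eta-\eta_0]\|&\leq\op(1)\|\alpha-\alpha_0\|.\label{eq:d3}
\end{align}
The last hypothesis is orthogonality:
\begin{equation}\label{eq:ortho}
D(\alpha_0)=0.
\end{equation}

\subsection{The Main Result}
Let $\mathcal R$ be the class of convex subsets of $\R^d$, and put
$$
V_n:=(\Gamma_1'\Gamma_1)^{-1}\Gamma_1'\Omega\Gamma_1(\Gamma_1'\Gamma_1)^{-1}.
$$

\begin{proposition}[Adaptive Estimation and Uniform Inference; CHS, Proposition 2]\label{prop:main}
Let $\mathbf P_n$ be sets of laws, and suppose that (\ref{eq:min})--(\ref{eq:ortho}) hold along every sequence $\Pr_n\in\mathbf P_n$. Then, along every such sequence,
\begin{equation}\label{eq:linear}
\sqrt n(\hat\alpha-\alpha_0)+(\Gamma_1'\Gamma_1)^{-1}\Gamma_1'\sqrt n\,\Mn(\alpha_0,\eta_0)\to_{\Pr_n}0.
\end{equation}
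Let $\hat V_n$ be $V_n$ itself, or any variance estimator with $\hat V_n-V_n\to_{\Pr_n}0$ along every such sequence. Then
\begin{equation}\label{eq:normal}
\sup_{\Pr\in\mathbf P_n}\sup_{R\in\mathcal R}\Big|\Pr\big(\hat V_n^{-1/2}\sqrt n(\hat\alpha-\alpha_0)\in R\big)-\Pb\big(\mN(0,I_d)\in R\big)\Big|\to0.
\end{equation}
Finally, let $l\neq0$, let $a\in(0,1)$, and let $z$ be the standard normal $(1-a/2)$-quantile. Then
\begin{equation}\label{eq:cover}
\sup_{\Pr\in\mathbf P_n}\Big|\Pr\big(l'\alpha_0\in[\,l'\hat\alpha\pm z(l'\hat V_nl/n)^{1/2}\,]\big)-(1-a)\Big|\to0.
\end{equation}
\end{proposition}

This statement corrects two slips in the arXiv text of CHS. The factor $\sqrt n$ in (\ref{eq:normal}) is missing there. Also, (\ref{eq:d1}) and (\ref{eq:d3}) are written there as quotients, and all of (\ref{eq:d1})--(\ref{eq:d3}) are stated for $\alpha\neq\alpha_0$. Condition (\ref{eq:d2}) has to be read as including $\alpha_0$: the proof in CHS uses it in that way, and the proposition is false otherwise. Appendix \ref{app:point} gives the example, and shows that our proof also covers the literal reading in every case where the conclusion is true.

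\section{Achieving a Global Approximation via a Bounded Criterion}

Define the scaled score, the scaled equations, and their linear approximation by
$$
Z:=\sqrt n\,\Mn(\alpha_0,\eta_0),\qquad F(\alpha):=\sqrt n\,\Mn(\alpha,\hat\eta),\qquad L(\alpha):=Z+\sqrt n\,\Gamma_1(\alpha-\alpha_0).
$$
The estimator nearly minimizes $\|F\|$, and (\ref{eq:linear}) says that it is close to the minimizer of $\|L\|$. These two criteria need not be uniformly close, even on $\mB_n$. For example, take $\M=\sin\alpha$ and $\Mn=\sin\alpha+Z/\sqrt n$ on $[-1,1]$, with $r_n=n^{-1/8}$. At $\alpha=r_n$ the criteria differ by a quantity of order $n^{1/8}$. Applying $\phi$ removes this difficulty.

\begin{lemma}[Global Approximation of the Bounded Criterion]\label{lemma:global}
Under (\ref{eq:id})--(\ref{eq:ortho}),
$$
\Delta_n:=\sup_{\alpha\in\mA}\big|\phi(F(\alpha))-\phi(L(\alpha))\big|\to_{\Pr_n}0.
$$
\end{lemma}

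The lemma does not involve $\hat\alpha$. It implies that a near-maximizer of $\phi\circ F$ nearly maximizes $\phi\circ L$. By Pythagoras' theorem, $\phi\circ L$ has a single peak, whose width is of order $n^{-1/2}$ and whose height is at least $\phi(Z)$. Thus the usual argument for consistency of an extremum estimator gives (\ref{eq:linear}) directly. Consistency and the root-$n$ rate follow from (\ref{eq:linear}) and play no part in its proof.

\section{Overview of Related Literature}

The closest earlier arguments are those of \citet[Theorems 3.1 and 3.3]{PP}, who built on \citet{Huber}, and their extensions to estimated nuisance parameters by \citet{CLK} and CHS. From this work we take the relative-error form of the hypotheses, the approximation $L$, the splitting of $F-L$ into three terms, and the use of Pythagoras' theorem at the minimizer of $\|L\|$. Our bound outside $\mB_n$ is the estimate that underlies their consistency proofs. What we remove is the proof of a root-$n$ rate, the two linearizations at random points, and the preliminary bound on the minimized objective, which the first step in CHS draws from the third. CHS make a three-term decomposition in each of three steps and then repeat the last at a second point. Here there is one such decomposition, and each of (\ref{eq:min}) and (\ref{eq:global})--(\ref{eq:ortho}) is used once.

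Short proofs are known under other hypotheses. The Z-estimation theorems in \citet[Theorem 5.21]{vdV} and \citet{NW} start from a consistent estimator that solves the equations up to an error $o_{\Pr}(n^{-1/2})$, which is generally impossible when $k>d$. \citet[Section 7]{NM} allow non-smooth, over-identified equations, but assume consistency and then prove a rate. \citet{HP} avoid both steps for convex criteria, and \citet{Kuch} does so for local roots of differentiable equations. The recent debiased GMM theorem of \citet{CC} uses a differentiable score and takes consistency as a hypothesis. None of these settings contains that of Proposition \ref{prop:main}.

The remaining ingredients are classical. Passing from uniform convergence and a well-separated maximum to convergence of maximizers is the standard consistency argument; see \citet[Theorem 5.7]{vdV}. A precedent for working on the whole rescaled parameter space with a criterion that vanishes at infinity is the treatment of likelihood ratios by \citet{IH}. Lemma \ref{lemma:convex} is a case of a theorem of \citet{Rao}, which CHS derive from the Prohorov metric and a Gaussian reverse isoperimetric inequality. We prove it by the familiar method of counting the grid cells that a convex set cuts; compare \citet{Szabo} and \citet{HY}. Our contribution is the observation that (\ref{eq:phi}) turns conditions of the Pakes--Pollard type into Lemma \ref{lemma:global}. We know of no earlier use of it for this purpose.

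\appendix

\section{Proofs}

Fix a sequence $\Pr_n\in\mathbf P_n$. By (\ref{eq:clt}), $\|Z\|=O_{\Pr_n}(1)$.

\subsection{Proof of Lemma \ref{lemma:global}}
Suppress the argument $\alpha$, and write
$$
G:=\sqrt n\,\M(\alpha,\eta_0),\qquad H:=\sqrt n\,\M(\alpha,\hat\eta),\qquad u:=\sqrt n\,\Gamma_1(\alpha-\alpha_0)=L-Z.
$$
By (\ref{eq:id}), $\|u\|\geq\sqrt{cn}\,\|\alpha-\alpha_0\|$.

Step 1 (Inside $\mB_n$). By (\ref{eq:local}), by (\ref{eq:d2})--(\ref{eq:ortho}), and by (\ref{eq:d1}), respectively,
\begin{align*}
\|F-H-Z\|&\leq\op(1)(1+\|F\|+\|G\|),\\
\|H-G\|&\leq\op(1)(1+\|u\|),\\
\|G-u\|&\leq o(1)\|u\|.
\end{align*}
The three vectors on the left sum to $F-L$. For large $n$, the last line gives $\|G\|\leq2\|u\|$. Since $\|u\|\leq\|L\|+\|Z\|$, we obtain
$$
\frac{\|F-L\|}{1+\|F\|+\|L\|}\leq\op(1)(1+\|Z\|)=\op(1).
$$
By (\ref{eq:phi}), the same bound holds for $|\phi(F)-\phi(L)|$.

Step 2 (Outside $\mB_n$). Here $\|u\|\geq\rho_n:=\sqrt{cn}\,r_n\to\infty$, and (\ref{eq:id}) gives $\|G\|\geq\rho_n/2$ once $r_n\leq\sqrt c$. In particular $\sqrt n\,r_n\leq2\|G\|/\sqrt c$, so (\ref{eq:global}) yields
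$$
\|G\|-\|F\|\leq\op(1)(\|F\|+\|G\|).
$$
Hence, wp $\to1$, for all $\alpha\in\mA\setminus\mB_n$,
$$
\|F\|\geq\|G\|/2\geq\rho_n/4,\qquad \|L\|\geq\rho_n-\|Z\|\geq\rho_n/4.
$$
Both $\phi(F)$ and $\phi(L)$ then lie in $[0,4/\rho_n]$. \qed

\subsection{Proof of Proposition \ref{prop:main}}
Step 1 (Comparison of maxima). Let
$$
\bar\alpha:=\alpha_0-(\Gamma_1'\Gamma_1)^{-1}\Gamma_1'Z/\sqrt n,\qquad b:=\|L(\bar\alpha)\|,\qquad t:=\sqrt n\,\|\Gamma_1(\hat\alpha-\bar\alpha)\|.
$$
The vector $L(\bar\alpha)$ is the residual from projecting $Z$ on the columns of $\Gamma_1$. Hence $b\leq\|Z\|$ and $\|L(\hat\alpha)\|^2=b^2+t^2$. Also $\sqrt n\|\bar\alpha-\alpha_0\|\leq\|Z\|/\sqrt c$, so $\bar\alpha\in\mA$ wp $\to1$ by (\ref{eq:interior}). On that event, (\ref{eq:min}) gives $\phi(F(\bar\alpha))-\phi(F(\hat\alpha))\leq o(1)$, because $s\mapsto1/(1+s)$ is decreasing and $1$-Lipschitz on $[0,\infty)$. Replacing $F$ by $L$, we get
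$$
g(b,t):=\frac1{1+b}-\frac1{1+\sqrt{b^2+t^2}}\leq2\Delta_n+o(1).
$$
Fix $\epsilon,K>0$. If $t\geq\epsilon$ and $\|Z\|\leq K$, the left side is at least the constant $\min_{0\leq s\leq K}g(s,\epsilon)>0$. By Lemma \ref{lemma:global}, therefore,
$$
\limsup_n\Pr_n(t\geq\epsilon)\leq\limsup_n\Pr_n(\|Z\|>K).
$$
Letting $K\to\infty$ gives $\sqrt n\|\hat\alpha-\bar\alpha\|\leq t/\sqrt c\to_{\Pr_n}0$, which is (\ref{eq:linear}).

Step 2 (Inference). By (\ref{eq:id}) and (\ref{eq:clt}), every subsequence has a further subsequence along which $\Gamma_1$ converges to a matrix of rank $d$ and $\Omega$ converges to a positive definite matrix. Along it, $V_n$ has a positive definite limit $V$, we have $\hat V_n\to_{\Pr_n}V$, and $\sqrt n(\hat\alpha-\alpha_0)\leadsto\mN(0,V)$ by (\ref{eq:clt}) and (\ref{eq:linear}). Slutsky's lemma gives
$$
\hat V_n^{-1/2}\sqrt n(\hat\alpha-\alpha_0)\leadsto\mN(0,I_d),\qquad \frac{\sqrt n\,l'(\hat\alpha-\alpha_0)}{(l'\hat V_nl)^{1/2}}\leadsto\mN(0,1).
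$$
These limits do not depend on the subsequence, so they hold along the full sequence. Together with Lemma \ref{lemma:convex}, they prove (\ref{eq:normal}) and (\ref{eq:cover}) with $\Pr_n$ in place of the supremum over $\mathbf P_n$. To finish, choose $\Pr_n$ to come within $1/n$ of the relevant supremum. \qed

\subsection{The Reading of Condition (\ref{eq:d2})}\label{app:point}
This subsection concerns only the wording of the hypotheses. Let $d=k=p=1$, $\mA=\mathcal H=\R$, $\alpha_0=\eta_0=0$, and $r_n=n^{-1/4}$. With $\bar w$ the mean of $n$ independent standard normal variables, set
$$
\M(\alpha,\eta)=\alpha-\eta^3\,1\{\alpha=0\},\qquad \Mn=\M+\bar w,\qquad \hat\eta=\bar w^{1/3}.
$$
Then $\Gamma_1=\Omega=1$ and $D\equiv0$, so (\ref{eq:interior})--(\ref{eq:clt}) and (\ref{eq:ortho}) hold. The numerator in (\ref{eq:global}) is at most $2|\bar w|$, the numerator in (\ref{eq:local}) is zero, and the left sides of (\ref{eq:d1})--(\ref{eq:d3}) vanish for $\alpha\neq0$. Yet the constant $\hat\alpha=0$ solves $\Mn(\hat\alpha,\hat\eta)=0$ and violates (\ref{eq:linear}).

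This is the only way in which the literal reading can fail. If (\ref{eq:d2}) is assumed only for $\alpha\neq\alpha_0$, the proof of Lemma \ref{lemma:global} still applies on $\mA\setminus\{\alpha_0\}$. Moreover, $\Pr_n(\bar\alpha=\alpha_0)\to0$, because $V_n^{-1/2}\sqrt n(\bar\alpha-\alpha_0)\leadsto\mN(0,I_d)$ by the subsequence argument above. The proof of Proposition \ref{prop:main} therefore goes through whenever $\Pr_n(\hat\alpha=\alpha_0)\to0$ along every sequence. Taking $R=\{0\}$ shows that this condition is necessary for (\ref{eq:normal}).

\section{Key Tools}

\begin{lemma}[Uniformity over Convex Sets; Ranga Rao]\label{lemma:convex}
If $X_n\leadsto X\sim\mN(0,I_d)$, then $\sup_{R\in\mathcal R}|\Pb(X_n\in R)-\Pb(X\in R)|\to0$.
\end{lemma}

Proof. Divide $S=[-K,K)^d$ into $N^d$ half-open cubes of side $h=2K/N$. Say that a convex set $R$ cuts a cube $Q$ if $Q$ meets $R$ and contains a point $x\notin R$. In that case the separating hyperplane theorem gives $v\neq0$ with $v'(y-x)\leq0$ for all $y\in R$. Choose $\sigma\in\{-1,1\}^d$ with $\sigma_iv_i\geq0$ for all $i$. If $j\geq1$ and $y\in Q+jh\sigma$, then $\sigma_i(y_i-x_i)>0$ for all $i$, so $v'(y-x)>0$ and $y\notin R$. Thus $Q$ is the last cube to meet $R$ on its diagonal $\{Q+jh\sigma:j\in\mathbb Z\}$. For each $\sigma$, at most $dN^{d-1}$ diagonals meet $S$, since each enters through one of $d$ faces. Hence $R$ cuts at most $2^ddN^{d-1}$ cubes, of total volume at most $d(4K)^d/N$.

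Let $R^-$ be the union of the cubes contained in $R$, and let $R^+$ be the union of $\R^d\setminus S$ and the cubes that meet $R$. Then $R^-\subset R\subset R^+$. As $R$ varies, $R^\pm$ range over finitely many sets with Lebesgue-null boundaries, so $\Pb(X_n\in R^\pm)-\Pb(X\in R^\pm)\to0$ uniformly in $R$. Since the density of $X$ is at most one,
$$
\limsup_n\sup_{R\in\mathcal R}|\Pb(X_n\in R)-\Pb(X\in R)|\leq\sup_{R\in\mathcal R}\Pb(X\in R^+\setminus R^-)\leq\Pb(X\notin S)+\frac{d(4K)^d}{N}.
$$
Let $N\to\infty$ and then $K\to\infty$. \qed

\end{document}
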